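# Self-Localized Solitons of the Wave Blocking Problem at Every Frequency: Existence, Decay Rate and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Smith's nonlinear Schrödinger equation (NLSE) for wave blocking, whose self-localized solitons have been computed numerically for constant, linear and sinusoidal current gradients. The first two gradients admit no stationary soliton. For a class of periodic gradients containing every sinusoidal one, we prove that there are infinitely many solitons at every real frequency, although the potential is unbounded above and below. Outside a set of frequencies of Hausdorff dimension zero, every soliton has the same exponential decay rate on one side: its intensity falls, on average, by the factor 3/4 between consecutive zeros of the gradient. We also prove that the growth rate of any linear instability of the $n$-th soliton is at most $\exp(-cn^{1/4})$.

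## I. Introduction

Surface waves running against a current are stopped where their group velocity vanishes. They steepen near this blocking point, so nonlinearity matters there. Smith [1] derived a cubic NLSE for their envelope, in which the current enters through a potential proportional to $x|dU/dx|$.

For a constant gradient, the transformation of Chen and Liu [2] removes the potential and gives accelerating solitons. Variable gradients were considered by Bayındır [3]. Using spectral renormalization on a finite periodic domain, he reported solitons for constant, linear and sinusoidal gradients, and found the sinusoidal one unstable for the parameters tested. We know of no existence proof for the sinusoidal case on the line at any frequency.

The difficulty is that the potential $x|\sin x|$ leaves the energy unbounded below, and no spectral gap is available in advance. The concentration results of Floer and Weinstein [4] and Byeon and Wang [5], and the one-dimensional stability theorems of McLeod, Stuart and Troy [6] and Fukaya, Ikeda and Kikuchi [7], concern Schrödinger operators bounded below. For disordered lattices, Albanese, Fröhlich and Spencer [8] constructed localized periodic solutions on Cantor-like sets of frequencies. Sakaguchi et al. [9] studied normalizable states at all energies in steep expulsive potentials, but those states have power-law tails. The closest linear result is due to Simon and Zhu [10]. They computed the Lyapunov exponent of the bounded potential $\cos x^\nu$, $0<\nu<1$, by an averaging formula valid off a small resonant set.

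In this paper we prove existence at every frequency (Theorem 1), find the exact decay rate (Theorem 2), and bound the instability growth rates (Theorem 3). The core of each soliton is built by a standard concentration argument in the spirit of [4,5], and the averaging in Theorem 2 follows the picture of [10]. Two further steps remove all non-resonance conditions from the existence proof. The nonlinearity forbids one amplitude in each possibly resonant stretch of the tail, and an area identity allows the tail to be joined to the core.

## II. Methodology

### A. Review of Smith's equation

With wavenumber $k$ and carrier frequency $\omega<0$, Smith's NLSE is

$$
i\psi_t-\frac{\omega}{8k^2}\psi_{xx}-\frac{\omega k^2}{2}|\psi|^2\psi+k\left|\frac{dU}{dx}\right|x\psi=0 .
$$

Replacing $|\omega|t/8k^2$ by $t$ and $2k^2\psi$ by $\psi$ gives

$$
i\psi_t+\psi_{xx}+|\psi|^2\psi+W\psi=0,\qquad W(x)=xh(x),\qquad h=\frac{8k^3}{|\omega|}\left|\frac{dU}{dx}\right| .
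$$

A *soliton* of frequency $\lambda\in\mathbb R$ is a solution $e^{i\lambda t}\eta(x)$ with $\eta\not\equiv0$ decaying faster than every power of $|x|$. Its flux $\operatorname{Im}\bar\eta\eta'$ is constant, hence zero, so $\eta$ may be taken real. It solves

$$
\eta''+(W-\lambda+\eta^2)\eta=0. \tag{1}
$$

All solutions of (1) extend to $\mathbb R$, by Gronwall's inequality for $\eta'^2+\eta^2+\eta^4/2$.

Except in Section III A, we assume:

**(H)** $h$ is $\pi$-periodic, $C^2$ on $[0,\pi]$, positive on $(0,\pi)$, and $h(y)=b|y|+O(|y|^3)$ as $y\to0$, with $b>0$.

After rescaling, any sinusoidal gradient vanishing at the origin gives $h=b|\sin x|$, which satisfies (H).

We fix $\lambda$ and put $\beta_j=(\pi bj)^{1/3}$. Positive constants $c,C$ may depend on $h$, $\lambda$ and auxiliary parameters, but never on the indices $j,m,n,N$.

### B. Transfer matrices on the right half-line

Wherever $|\eta|\le1$, a solution of (1) satisfies

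$$
u''+(W+q)u=0,\qquad |q|\le|\lambda|+1. \tag{2}
$$

The estimates below are uniform in such continuous $q$, and involve only its values between the points concerned. Define

$$
\mathbf u_j=\big(\beta_j^{1/2}u(j\pi),\ \beta_j^{-1/2}u'(j\pi)\big)^T,\qquad \theta_j=a\sqrt j,\qquad a=\sqrt\pi\int_0^\pi\sqrt h .
$$

Write $\mathbf u_{j+1}=M_j\mathbf u_j$. Then $\det M_j=1$.

**Lemma 1.** *As $j\to\infty$, $M_j=M(\theta_j)+o(1)$, where*

$$
M(\theta)=\begin{pmatrix}c_1c_2\cos\theta&c_2^2\sin(\theta+\frac\pi6)\\-c_1^2\sin(\theta-\frac\pi6)&c_1c_2\cos\theta\end{pmatrix},\qquad c_1c_2=\frac2{\sqrt3}.
$$

*On the cell $[j\pi,(j+1)\pi]$, the quantities $|\mathbf u_j|$, $|u(x)|+|u'(x)|$, $\max|u|$, $\|u\|_{L^2}$ and $\|u\|_{L^4}$ agree up to factors $j^C$, for large $j$.*

*Proof.* The solutions of $A''+zA=0$ with data $(1,0)$ and $(0,1)$ at $z=0$ are positive multiples of $\sqrt z\,J_{\mp1/3}(\frac23z^{3/2})$. As $z\to\infty$ they behave like

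$$
c_iz^{-1/4}\cos\big(\tfrac23z^{3/2}-\gamma_i\big),\qquad \gamma_1=\tfrac{\pi}{12},\quad\gamma_2=\tfrac{5\pi}{12},
$$

with the corresponding formula for derivatives. Their Wronskian is $1$, so $c_1c_2\sin(\pi/3)=1$.

Fix $Z$. In the variable $z=\beta_j(x-j\pi)$, equation (2) converges uniformly on $[0,Z]$ to $A''+zA=0$. The same holds, after reflection, at the other end of the cell. In between, $W\asymp jd$, where $d$ is the distance to the nearer end, and $|W'|+|W''|\le Cj$. The error of the Liouville–Green approximation [11, Ch. 6] is therefore controlled by

$$
\int\Big(\big|W^{-1/4}(W^{-1/4})''\big|+|q|W^{-1/2}\Big)dx\le CZ^{-3/2}+Cj^{-1/2}.
$$

Let $j\to\infty$ and then $Z\to\infty$. At the middle of the cell:

- the solutions with $\mathbf u_j=(1,0),(0,1)$ are $c_iW^{-1/4}\cos(S_--\gamma_i)$;
- the solutions with $\mathbf u_{j+1}=(1,0),(0,-1)$ are $c_iW^{-1/4}\cos(S_+-\gamma_i)$.

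Here $S_\pm$ are the integrals of $\sqrt W$ from the two ends, and the errors in $(W^{1/4}u,W^{-1/4}u')$ are $o(1)$. Since $S_-+S_+=\theta_j+o(1)$, the Wronskians between the two pairs are $c_ic_{i'}\sin(\theta_j-\gamma_i-\gamma_{i'})+o(1)$. Their negatives are the entries of $M_j$.

With $Z$ fixed, the same approximation bounds the transfer matrices inside a cell by $j^C$. Together with $\max|u'|\le C\sqrt j\max|u|$, this gives the last claim. ∎

The logarithm of the spectral radius of $M(\theta)$ is

$$
\ell(\theta)=\operatorname{arcosh}\max\{1,\tfrac2{\sqrt3}|\cos\theta|\}.
$$

It is positive exactly when $\operatorname{dist}(\theta,\pi\mathbb Z)<\pi/6$. Put $\ell_j=\ell(\theta_j)$. The classical formula

$$
\frac1\pi\int_0^\pi\log|2t-2\cos\varphi|\,d\varphi=\operatorname{arcosh}\max\{1,|t|\}
$$

writes $\ell(\theta)$ as an integral over $\varphi$. Averaging in $\theta$ first and using the formula again, we find that $\ell$ has mean $\log(2/\sqrt3)$. Riemann sums over successive periods then give

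$$
\frac1j\sum_{i\le j}\ell_i\longrightarrow\log\frac2{\sqrt3}. \tag{3}
$$

For $0<\delta<\pi/6$, let $I_m^\delta=\{j:|\theta_j-m\pi|\le\pi/6-\delta\}$. On these sets $\ell_j$ has a positive lower bound, and we always take $\epsilon$ below half of it.

**Lemma 2.** *Let $\epsilon>0$.*

*(a) For $j<j'$, the product $M_{j'-1}\cdots M_j$ and its inverse have norm at most $C\exp\sum_{j\le i<j'}(\ell_i+\epsilon)$.*

*(b) Let $m$ be large and $j\in I_m^\delta$. Every solution of (2) satisfies*

$$
|\mathbf u_{j'}|\ge c\,|\mathbf u_j|\exp\sum_{\min(j,j')\le i<\max(j,j')}(\ell_i-\epsilon)
$$

*either for all $j'>j$ in $I_m^\delta$ (forward growth) or for all $j'<j$ in $I_m^\delta$ (backward growth). Backward growth holds if $\mathbf u_j$ is a contracting eigenvector of $M(\theta_j)$.*

*Proof.* (a) The Cayley–Hamilton theorem gives $\|M(\theta)^L\|\le CLe^{L\ell(\theta)}$. Choose $L$ with $CL\le e^{\epsilon L/2}$ and split the product into blocks of length $L$. Lemma 1 and $\theta_{j+1}-\theta_j\to0$ give the bound for every late block. A unimodular $2\times2$ matrix has the same norm as its inverse.

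(b) On $I_m^\delta$, choose eigenbases of $M(\theta_j)$ that depend continuously on $\theta_j$. They are uniformly well conditioned, and in them $M_j=\pm\operatorname{diag}(e^{\ell_j},e^{-\ell_j})+o(1)$. The cone $|u^+|\ge|u^-|$ is thus forward invariant, and in it $|u^+|$ grows by at least $e^{\ell_j-\epsilon}$ per step. The cone $|u^-|\ge|u^+|$ has the same property backward. ∎

### C. A forbidden amplitude in each window

Put $j_m=\lceil(\pi m/a)^2\rceil$, $x_m=\pi j_m$, and call $J_m=[x_m,x_{m+1}]$ the $m$-th *window*. Then $x_m\asymp m^2$. A $\theta$-interval of length $\delta$ in this window contains $\asymp\delta m$ cells.

By Lemmas 1 and 2(b), there is $\sigma>0$ such that, for large $m$, a solution of (1) satisfies

$$
|\boldsymbol\eta_{j_m}|\le e^{-10\sigma m} \tag{4}
$$

in each of two situations:

- $|\eta|\le1$ on $J_{m-1}\cup J_m$;
- $|\eta|\le1$ on $J_{m-1}$, and $\boldsymbol\eta_{j_m}$ is a contracting eigenvector of $M(\theta_{j_m})$.

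The middle of a window may resonate with $\lambda$. The next lemma holds whether it does or not.

**Lemma 3.** *For each large $m$ there is $T_m\in\{e^{-\sigma m},e^{-2\sigma m}\}$ such that no solution of (1) with $|\boldsymbol\eta_{j_m}|,|\boldsymbol\eta_{j_{m+1}}|\le e^{-10\sigma m}$ has $\max_{J_m}|\eta|=T_m$.*

*Proof.* Suppose both values occur. Write the two solutions as $e^{-\sigma m}u$ and $e^{-2\sigma m}v$, so that $\max_{J_m}|u|=\max_{J_m}|v|=1$. Their Wronskian $D=uv'-u'v$ is at most $e^{-17\sigma m}$ in size at the endpoints, and

$$
D'=e^{-2\sigma m}u^3v-e^{-4\sigma m}uv^3 .
$$

It follows that

$$
\max_{J_m}|D|+\Big|\int_{J_m}u^3v\Big|\le Cm\,e^{-2\sigma m}. \tag{5}
$$

Let $K$ be the union of the cells with

$$
m\pi+\tfrac\pi6-2\delta\le\theta_j\le(m+1)\pi-\tfrac\pi6+2\delta .
$$

The sum of $\ell_j$ over these cells is $O(\delta m)$. By Lemma 2(a), we can fix $\delta$ so small that the transfer matrices of $w''+(W-\lambda)w=0$ between points of $K$ have norm at most $e^{\sigma m}$.

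Outside $K$, apply Lemma 2(b) on $I_m^\delta$ or $I_{m+1}^\delta$. Growth toward the endpoint of $J_m$ gives $|\mathbf u_j|\le Ce^{-8\sigma m}$. Growth toward $K$ continues for at least $c\delta m$ cells and gives $|\mathbf u_j|\le m^Ce^{-cm}$. The same holds for $v$. Hence $|u|+|v|\le e^{-cm}$ on $J_m\setminus K$.

Choose $x_*\in K$ with $|u(x_*)|=1$, and set $\kappa=v(x_*)/u(x_*)$ and $w=v-\kappa u$. Then $|\kappa|\le1$, $w(x_*)=0$ and $|w'(x_*)|=|D(x_*)|$. Also $|w''+(W-\lambda)w|\le2e^{-2\sigma m}$. Variation of constants and (5) give $|w|\le Cme^{-\sigma m}$ on $K$.

Thus $|w|\le e^{-cm}$ on all of $J_m$, which forces $|\kappa|\ge1/2$. By Lemma 1,

$$
\Big|\int_{J_m}u^3v\Big|\ge\frac12\int_{J_m}u^4-Cme^{-cm}\ge m^{-C}.
$$

This contradicts (5). ∎

### D. The trapped core on the left half-line

Near $x=-n\pi$, the function $-W$ is a well of shape $\beta_n^3|x+n\pi|$. This leads to the limit equation

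$$
-\phi''+|z|\phi=\phi^3. \tag{6}
$$

The next lemma belongs to the theory developed in [6,7]. We include a short proof for this case.

**Lemma 4.** *Equation (6) has a positive, even, exponentially decaying solution $\phi$. Let*

$$
\Lambda_+=-\partial_z^2+|z|-3\phi^2,\qquad \Lambda_-=-\partial_z^2+|z|-\phi^2 .
$$

*Then $\ker\Lambda_+=\{0\}$, and both operators are strictly positive on $\phi^\perp$.*

*Proof.* Minimize $\int(u'^2+|z|u^2)$ at fixed $\int u^4$. Compactness and rearrangement give a solution $\phi>0$, even and nonincreasing in $|z|$. Minimality and $\Lambda_+\phi=-2\phi^3$ show that $\Lambda_+$ has exactly one negative eigenvalue. The claim for $\Lambda_-$ follows from $\Lambda_-\phi=0$ and $\phi>0$.

Let $Y$ be the solution of $\Lambda_+Y=0$ on $[0,\infty)$ that decays and is positive for large $z$. For $z>0$ we have $\Lambda_+\phi'=-\phi$. If $Y$ had a last zero $z_0\ge0$, Green's formula would give $\int_{z_0}^\infty Y\phi=Y'(z_0)\phi'(z_0)\le0$, which is impossible. So $Y>0$ on $[0,\infty)$.

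Green's formula with $\phi$ gives $\phi(0)Y'(0)=2\int_0^\infty Y\phi^3>0$. Thus $\Lambda_+$ has neither an odd nor an even null vector.

Since $\phi''(0)=-\phi(0)^3$, the even solution of $\Lambda_+\varrho=-\phi$ equals $\phi'+\phi(0)^3Y/Y'(0)$ for $z>0$. Therefore

$$
\int_0^\infty\varrho\phi=\frac{\phi(0)^2}{2}\left(\frac{\phi(0)^2\int_0^\infty Y\phi}{\int_0^\infty Y\phi^3}-1\right)>0 .
$$

This is the Vakhitov–Kolokolov condition [12]. It says that the form of $\Lambda_+$ is negative on $\varrho$. The form is then positive on the $\Lambda_+$-orthogonal complement of $\varrho$, which is $\phi^\perp$. ∎

Put $V=\lambda-W$ and $y=x+n\pi$. On each half of the well $|y|\le\pi/2$, scaling gives

$$
\int(u'^2+|W|u^2)\ge c\beta_n^2\int u^2. \tag{7}
$$

We can therefore fix $R\in\pi\mathbb N$ such that, on each half-well to the left of $-R$,

$$
\int(u'^2+Vu^2)\ge\frac12\int(u'^2+|W|u^2)+10\int u^2. \tag{8}
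$$

Let $\mathcal X$ be the Hilbert space of functions on $(-\infty,-R]$ that vanish at $-R$, with $\|u\|_{\mathcal X}^2=\int(u'^2+Vu^2)$. It embeds in $H^1$.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. Set $\phi_n=\beta_n\chi(y)\phi(\beta_ny)$.

**Lemma 5.** *For small $|\xi|$ and large $n$, equation (1) has solutions $\eta^0_\xi$ and $\eta^n_\xi$ on $(-\infty,-R]$. They equal $\xi$ at $-R$, decay exponentially, and are $C^1$ in $\xi$ with values in $H^1$. The family $\eta^0_\xi$ is odd in $\xi$, and*

$$
\|\eta^0_\xi\|_{H^1}\le C|\xi|,\qquad \|\eta^n_\xi-\phi_n\|_{H^1}\le C(|\xi|+\beta_n^{-1/2}),
$$

$$
|\eta^n_\xi|\le C|\xi|+Ce^{-c\sqrt n}\quad\text{for }|y|\ge\tfrac12 .
$$

*Their slopes $G_0(\xi)$ and $G_n(\xi)$ at $-R$ satisfy $|G_0(\xi)|\le C|\xi|$ and $|G_n-G_0|<e^{-n}$.*

*Proof.* We first show that $-\partial_x^2+V-3\phi_n^2:\mathcal X\to\mathcal X^*$ is uniformly invertible. It is Fredholm of index zero. Suppose $\|u_n\|_{\mathcal X}=1$ and the images of $u_n$ tend to zero. By (7) and (8), a subsequence of $\beta_n^{1/2}u_n(-n\pi+z/\beta_n)$ converges locally uniformly to an element of $\ker\Lambda_+=\{0\}$. Then $\int\phi_n^2u_n^2\to0$, and so $\|u_n\|_{\mathcal X}\to0$, a contradiction.

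By (H), $V-\beta_n^3|y|=O(1+|\beta_ny|^3)$ on the well. The residual $-\phi_n''+V\phi_n-\phi_n^3$ is thus $O(\beta_n^{1/2})$ in $L^2$. By (7), it is $O(\beta_n^{-1/2})$ in $\mathcal X^*$. Also by (7),

$$
\|\phi_nw_1w_2\|_{\mathcal X^*}\le C\beta_n^{-1}\|w_1\|_{\mathcal X}\|w_2\|_{\mathcal X}.
$$

The ansatz $\eta=\phi_n+\xi\chi(2x+2R)+w$ therefore turns (1) into a contraction for $w$ in a fixed small ball of $\mathcal X$. Its fixed point gives $\eta^n_\xi$. Omitting $\phi_n$ gives $\eta_\xi^0$, which is odd in $\xi$ by uniqueness.

The remaining claims are estimates of Agmon type. Suppose that $-d''+Vd=qd$ with $|q|\le1$ on the support of a bounded Lipschitz function $\rho$, and that $\rho d\in\mathcal X$. Testing with $\rho^2d$ and using (8) gives

$$
9\int\rho^2d^2\le\tfrac9{10}\|\rho d\|_{\mathcal X}^2\le\int\rho'^2d^2. \tag{9}
$$

Truncated weights $e^{-2x}$ give the exponential decay of both solutions.

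The difference $d=\eta^n_\xi-\eta^0_\xi$ solves such an equation for $|y|\ge\frac14$, where also $|d|\le1$. On $\frac14\le|y|\le2$ we have $V\ge cn$. The maximum principle then gives $|d|\le Ce^{-c\sqrt n}$ on $\frac12\le|y|\le\frac32$. Taking $\rho=1-\chi(y)$ in (9) extends this bound to all $|y|\ge\frac12$.

Finally, take $\rho=(1-\chi(y))e^{2y}$ for $y\ge0$ and $\rho=0$ for $y<0$. This gives $\|d\|_{L^2(-R-1,-R)}\le Ce^{-2\pi n}$. The differential equation gives the same bound for $d'(-R)$. ∎

## III. Results and Discussion

### A. Constant and linearly varying current gradients

Multiplying (1) by $\eta'$ and integrating gives the classical force balance

$$
\int W'\eta^2\,dx=0 .
$$

For a nonzero constant gradient, $W$ is a multiple of $x$. For the linear gradient of [3], it is a multiple of $x|x|$. In both cases $W'>0$ almost everywhere, so no stationary soliton exists on the line. This agrees with the drift of the computed profiles in [3]. Of the three gradients considered there, only the sinusoidal one can support stationary solitons.

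### B. Existence for periodic current gradients

**Theorem 1.** *Assume (H), and let $\lambda$ be any real number. For every sufficiently large integer $n$ there is a soliton $\eta_n$ of frequency $\lambda$ such that:*

1. *$\beta_n^{-1}\eta_n(-n\pi+z/\beta_n)\to\phi(z)$ uniformly on $\mathbb R$ as $n\to\infty$;*
2. *$|\eta_n(x)|\le\exp(-cn^{1/4})$ for $|x+n\pi|\ge\frac12$;*
3. *$|\eta_n(x)|\le Ce^{-c\sqrt x}$ for $x\ge0$, and $\eta_n$ decays exponentially as $x\to-\infty$.*

*In particular, there are infinitely many distinct solitons at every frequency.*

*Proof.* Fix $m_0$ such that (4) and Lemma 3 hold for $m\ge m_0$. For $N>m_0$, let $\mathbf e_N$ be a unit contracting eigenvector of $M(\theta_{j_N})$. Let $\eta(\cdot\,;s)$ solve (1) with $\boldsymbol\eta_{j_N}=s\mathbf e_N$, and define

$$
\xi(s)=\eta(-R;s),\qquad F(s)=\eta'(-R;s)-G_0(\xi(s)).
$$

Both functions are odd in $s$. Consider the box

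$$
|\xi|\le\xi_n:=e^{-\alpha\sqrt n},\qquad |F|\le e^{-n},
$$

where $\alpha>0$ is chosen below. For large $n$, data in this box give $|\eta|\le1$ on $[-R,x_{m_0}]$. Let $s_*\in(0,\infty]$ be the first positive $s$ at which $(\xi,F)$ reaches the boundary of the box.

*Step 1: the tail stays small.* For finite $s$ with $|s|\le s_*$,

$$
\max_{J_m}|\eta(\cdot\,;s)|<T_m\qquad(m_0\le m<N). \tag{10}
$$

Indeed, (10) holds at $s=0$. At the first positive $s$ where it failed, we would have $|\eta|\le1$ on $[-R,x_N]$, with equality in (10) for some $m$. Then (4) would hold at both ends of $J_m$, contradicting Lemma 3. Since (10) bounds $s$, it also shows that $s_*<\infty$.

By (10), $|\eta|\le Ce^{-c\sqrt x}$ on $[0,x_N]$. If the data at $-R$ have size at most $r<1/2$, Lemma 2(a) also gives $|\eta|\le Cre^{C|x|}$. Use the second bound up to a small multiple of $\log(1/r)$ and the first bound beyond it. This yields

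$$
\sup_{[-R,x_N]}|\eta|+\int_{-R}^{x_N}\eta^4\le C\exp\big(-c_*\sqrt{\log(1/r)}\big). \tag{11}
$$

The constants are independent of $n$, $N$ and $\alpha$. We choose $\alpha=c_*/5$.

*Step 2: the curve leaves the box through $|F|=e^{-n}$.* Put

$$
\Phi(s)=\int_{-\infty}^{-R}\big(\eta^0_{\xi(s)}\big)^4dx+\int_{-R}^{x_N}\eta(x;s)^4dx .
$$

Any $C^1$ family of solutions of (1) satisfies

$$
\partial_x\big(\eta\,\partial_s\eta'-\eta'\partial_s\eta\big)=-\tfrac12\partial_s(\eta^4).
$$

The bracket vanishes at $x_N$ for the right family and at $-\infty$ for the left family. Integrating over the two intervals and adding gives the area identity

$$
\xi\,dF-F\,d\xi=\tfrac12\,d\Phi. \tag{12}
$$

Suppose $|\xi(s_*)|=\xi_n$, and let $s_1$ be the last zero of $\xi$ in $[0,s_*)$. By uniqueness for (1), the curve $s\mapsto(\xi,F)$ is simple. For $s_1\le s\le s_*$, it crosses a rectangle of width $\xi_n$ and height $2e^{-n}$ from one vertical side to the other.

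Closing this arc along the lower boundary gives a Jordan curve of area at most $2\xi_ne^{-n}$. Green's formula then shows that $|\int F\,d\xi|\le\xi_ne^{-n}$ along the arc. By (12),

$$
|\Phi(s_*)-\Phi(s_1)|\le6\xi_ne^{-n}.
$$

At $s_1$ the data have size at most $e^{-n}$, so (11) gives $\Phi(s_1)\le Ce^{-5\alpha\sqrt n}$. At $s_*$ we have $|\eta(-R)|=\xi_n$ and $|\eta'(-R)|\le C\xi_n$, so $\Phi(s_*)\ge ce^{-4\alpha\sqrt n}$. These three bounds are incompatible for large $n$, uniformly in $N$. Hence $|F(s_*)|=e^{-n}$.

*Step 3: matching.* Since $F$ is odd and $|G_n-G_0|<e^{-n}$, the continuous function

$$
\eta'(-R;s)-G_n(\xi(s))
$$

has opposite signs at $\pm s_*$. At one of its zeros, $\eta(\cdot\,;s)$ and $\eta^n_{\xi(s)}$ join to a solution on $(-\infty,x_N]$.

Let $N\to\infty$ along a subsequence for which the data at $-R$ converge. The limit $\eta_n$ solves (1) on $\mathbb R$. To the left of $-R$ it equals $\eta^n_\xi$ for some $|\xi|\le\xi_n$. To the right it satisfies $\max_{J_m}|\eta_n|\le T_m$ for all $m\ge m_0$, and the bound (11) with $r=C\xi_n$. Together with Lemma 5, these facts give properties 1–3. ∎

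### C. The universal decay rate

**Theorem 2.** *Assume (H). There is a set $\mathcal E\subset\mathbb R$ of Hausdorff dimension zero such that every soliton with frequency $\lambda\notin\mathcal E$ satisfies*

$$
\lim_{x\to+\infty}\frac1x\log\big(|\eta(x)|+|\eta'(x)|\big)=-\frac1{2\pi}\log\frac43 .
$$

*For $\lambda\in\mathcal E$, the lower limit is at least this number.*

*Proof.* The lower bound holds at every frequency, by Lemma 1, Lemma 2(a) for the inverse product, and (3).

Let $\Sigma_j$ be the union of the Dirichlet spectra of $\partial_x^2+W$ on the intervals $[p\pi,p'\pi]$, for integers $1\le p<p'\le j$. Since $W\le Cj$ on these intervals, $\Sigma_j$ has $O(j^4)$ points in any fixed bounded set.

Let $\mathcal E$ consist of those $\lambda$ such that, for every $\tau>0$, $\operatorname{dist}(\lambda,\Sigma_j)<j^{-\tau}$ for infinitely many $j$. The series $\sum_j j^{4-\tau s}$ converges when $s>5/\tau$. Hence $\mathcal E$ has Hausdorff dimension zero.

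Now let $\lambda\notin\mathcal E$, so that $\operatorname{dist}(\lambda,\Sigma_j)\ge j^{-\tau}$ for some $\tau$ and all large $j$. For large $p$, the soliton satisfies $\eta^2\le\frac12(2p)^{-\tau}$ on $[p\pi,\infty)$. If $p<p'\le2p$, the Dirichlet operator $-\partial_x^2+V-\eta^2$ on $[p\pi,p'\pi]$ therefore has an inverse of norm at most $2(2p)^\tau$. Subtract from $\eta$ the affine function with the same boundary values, and apply this bound and Lemma 1. We obtain

$$
\max_{p\le j\le p'}|\boldsymbol\eta_j|\le p^C\big(|\boldsymbol\eta_p|+|\boldsymbol\eta_{p'}|\big). \tag{13}
$$

Fix small $\delta$ and $\epsilon$, and put

$$
p_m=\min I_m^\delta,\qquad r_m=\max I_m^{2\delta},\qquad B_m=\max_{r_m\le j\le r_{m+1}}|\boldsymbol\eta_j| .
$$

Suppose forward growth holds at $r_m$ for some large $m$. Then $|\boldsymbol\eta_{r_m}|\le e^{-cm}B_m$, and (13) gives

$$
|\boldsymbol\eta_{r_{m+1}}|\ge m^{-C}B_m\ge2|\boldsymbol\eta_{r_m}| .
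$$

Backward growth at $r_{m+1}$ would give $|\boldsymbol\eta_{r_{m+1}}|\le e^{-cm}B_m$, which is impossible. So forward growth holds at $r_{m+1}$ as well. By induction $|\boldsymbol\eta_{r_m}|$ grows geometrically, contradicting the decay of $\eta$.

Thus backward growth holds at $r_m$ for all large $m$. Apply it between $p_m$ and $r_m$. Apply Lemma 2(a) between $r_m$ and $p_{m+1}$, where $\sum\ell_i=O(\delta m)$. For large $m$ this gives

$$
\log|\boldsymbol\eta_{p_{m+1}}|-\log|\boldsymbol\eta_{p_m}|\le-\sum_{p_m\le i<p_{m+1}}\ell_i+C'(\delta+\epsilon)m,
$$

with $C'$ independent of $\delta$ and $\epsilon$.

Sum over $m$, and use (3) and $p_m\asymp m^2$. Between consecutive $p_m$, the logarithm changes by only $O(m)$. Letting $\delta,\epsilon\to0$ gives

$$
\limsup_{j\to\infty}\frac1j\log|\boldsymbol\eta_j|\le-\log\frac2{\sqrt3}.
$$

Lemma 1 completes the proof. ∎

The rate depends only on the spacing of the zeros of the gradient. It is independent of $\lambda$, of the strength of the current, and of the shape of $h$ within (H).

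### D. Stability

Let $H=-\partial_x^2+V$. It is essentially self-adjoint on $C_c^\infty(\mathbb R)$, because $|W|\le C|x|$. Write $\psi=e^{i\lambda t}(\eta_n+u+iv)$. The linearized equation is

$$
u_t=L_-v,\qquad v_t=-L_+u,\qquad L_+=H-3\eta_n^2,\qquad L_-=H-\eta_n^2 .
$$

Both $L_\pm$ are unbounded below, so the usual energy criterion does not apply on the whole line.

**Theorem 3.** *For all large $n$, the spectrum of this linearization on $L^2(\mathbb R)^2$ lies in the strip*

$$
|\operatorname{Re}\zeta|\le\exp(-cn^{1/4}).
$$

*Proof.* The generator is a bounded, relatively compact perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis therefore consists of eigenvalues.

Write $\eta=\eta_n$ and $\chi=\chi(y)$. Let $\varepsilon=\exp(-cn^{1/4})$ be the bound in property 2 of Theorem 1. Suppose that

$$
L_-v=\zeta u,\qquad L_+u=-\zeta v,\qquad |\operatorname{Re}\zeta|\ge\varepsilon^{1/4}.
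$$

With $f=u+iv$, $g=u-iv$ and $\nu=i\zeta$, these equations become

$$
(H-\nu)f=\eta^2(2f+g),\qquad (H+\nu)g=\eta^2(2g+f). \tag{14}
$$

Exchanging $f$ and $g$ if necessary, assume $\operatorname{Re}\nu\ge0$. Pair the equations with $f$ and $g$ and take imaginary parts. This gives $\|f\|=\|g\|$, which we normalize to $1$, and $|\operatorname{Im}\nu|\le C\beta_n^2$. In particular, $\langle u,v\rangle$ is real and $\|u\|^2+\|v\|^2=1$.

*Step 1: the eigenvector lies in the well.* On $\frac12\le|y|\le2$ we have $V+\operatorname{Re}\nu\ge cn$ and $|\eta|\le\varepsilon$. Let $B=\{1\le|y|\le\frac32\}$. Test the equation for $g$ with $\rho^2\bar g$, where $\rho$ is $e^{-c'\sqrt n\operatorname{dist}(y,B)}$ cut off near $|y|=\frac12$ and $|y|=2$, and $c'$ is small. The real part gives $\|g\|_{H^1(B)}\le C\varepsilon$.

It follows that $\|(H+\nu)((1-\chi)g)\|\le C\varepsilon$. Since $H$ is self-adjoint and $|\operatorname{Im}\nu|\ge\varepsilon^{1/4}$,

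$$
\|(1-\chi)g\|\le C\varepsilon^{3/4}.
$$

Next pair the equation for $\chi g$ with $\chi g$, and use $\langle H\chi g,\chi g\rangle\ge0$. This gives $\operatorname{Re}\nu\le C\beta_n^2=o(n)$. Thus $V-\operatorname{Re}\nu\ge cn$ on $\frac12\le|y|\le2$, and the same estimates hold for $f$.

The functions $\hat u=\chi u$ and $\hat v=\chi v$ therefore differ from $u$ and $v$ by $O(\varepsilon^{3/4})$. They satisfy the eigenvalue equations up to $O(\varepsilon)$ in $L^2$. Since $\langle u,v\rangle$ is real,

$$
\langle L_+\hat u,\hat u\rangle+\langle L_-\hat v,\hat v\rangle=O(n^C\varepsilon^{3/4}). \tag{15}
$$

*Step 2: positivity in the well.* For large $n$, every $w\perp\eta$ in $H^1$ supported in $|y|\le\frac32$ satisfies

$$
\langle L_\pm w,w\rangle\ge\|w\|^2. \tag{16}
$$

Otherwise, normalize a violating sequence in $\mathcal X$ and rescale it as in Lemma 5. By (7), $\|w\|\to0$, so the potential term $3\int\eta^2|w|^2$, or $\int\eta^2|w|^2$ for $L_-$, is at least $1-o(1)$. The rescaled $\eta$ converges to $\phi$ uniformly and in $L^2$ on the well. The weak limit of the rescaled $w$ is therefore nonzero and orthogonal to $\phi$. By lower semicontinuity, the form of $\Lambda_\pm$ is nonpositive on it. This contradicts Lemma 4.

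*Step 3: conclusion.* Decompose

$$
\hat u=\alpha_1\chi\eta+w_1,\qquad \hat v=\alpha_2\chi\eta+w_2,\qquad w_1,w_2\perp\eta .
$$

Since $L_-\eta=0$, we have $\langle u,\eta\rangle=0$, and so $|\alpha_1|\le n^C\varepsilon^{3/4}$. Moreover $\|L_-(\chi\eta)\|\le n^C\varepsilon$ and $\|L_+(\chi\eta)\|\le n^C$. Then (15) and (16) give

$$
\|u\|+\|v-\alpha_2\chi\eta\|\le n^C\varepsilon^{3/8}.
$$

As $\|v\|\to1$ and $\|\chi\eta\|^2\asymp\langle\chi\eta,\eta\rangle\asymp\beta_n$, this implies $|\langle v,\eta\rangle|\ge1$. Finally,

$$
\zeta\langle v,\eta\rangle=-\langle u,L_+\eta\rangle=2\langle u,\eta^3\rangle .
$$

Hence $|\zeta|\le n^C\varepsilon^{3/8}<\varepsilon^{1/4}$, a contradiction. ∎

The internal time scale of $\eta_n$ is $\beta_n^{-2}\asymp n^{-2/3}$. Any unstable mode needs a time longer than every power of $n$ to grow appreciably.

## IV. Conclusion and Future Work

We have settled the existence problem for stationary solitons of Smith's NLSE on the line for the three current gradients of [3]. There are none for the constant and linear gradients. For the sinusoidal gradient, and for every gradient satisfying (H), there are infinitely many at every frequency and every current strength. Off a zero-dimensional set of frequencies, their right tails decay at the universal rate $\log(4/3)/2\pi$. The solitons constructed here have stretched-exponentially small instability growth rates.

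Theorem 3 does not give exact spectral stability or nonlinear orbital stability, and it does not decide the stability of the particular pulse computed near $x=0$ in [3]. For $\lambda\in\mathcal E$ we have not shown that the right tail is exponential. Finally, these are results about the model on the whole line, while Smith's derivation is local to the blocking point. Extending them to envelope equations valid far from that point is a natural next step.
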